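\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\alg}{\mathbf}
\newcommand{\class}{\mathsf}
\newcommand{\logic}{\mathrm}
\newcommand{\set}[2]{\{ #1 \mid #2 \}}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}
\newcommand{\equals}{\approx}
\newcommand{\assign}{\mathrel{:=}}

\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Cg}{Cg}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\step}{step}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Amalgamation and congruence extension]{Amalgamation and congruence extension in residually small varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

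\begin{document}

\begin{abstract}
  A variety has enough injectives if and only if it is residually small, it has the amalgamation property (AP), and it has the congruence extension property (CEP). A question from the 1980s asks whether the last condition follows from the first two. Kearnes proved that it does for congruence modular varieties. We show that in general it does not: there is a counterexample generated by a six-element groupoid. We also show that it does for every variety with a Taylor term. An idempotent Maltsev condition therefore guarantees the implication exactly when it is non-trivial. The proof rests on an equational description of a weak form of factor determination for congruences, paralleling the work of Pra Baldi and P\v{r}enosil on logical filters. It also applies to relatively modular quasivarieties.
\end{abstract}

\maketitle

\section{Introduction}

  Three properties govern the extension of homomorphisms in a variety of algebras. The \emph{amalgamation property} (AP) states that any two extensions of an algebra fit together inside a third one. The \emph{congruence extension property} (CEP) states that each congruence of a subalgebra is the restriction of a congruence of the whole algebra. \emph{Residual smallness} (RS) states that the subdirectly irreducible algebras are bounded in size. By a classical theorem~\cite{banaschewski70,taylor72},
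\begin{align*}
  \text{enough injectives} \iff \text{AP} + \text{RS} + \text{CEP},
\end{align*}
  where the left-hand side means that each algebra of the variety embeds into an injective one. Abelian groups, semilattices, and Boolean algebras are familiar varieties of this kind.

  Neither of the first two conditions on the right can be left out. Heyting algebras have the AP and the CEP but they are not residually small, while the variety generated by the four-element Heyting chain is residually small and has the CEP but not the AP. The status of the third condition is less clear. The best-known varieties which have the AP but not the CEP, such as groups and lattices, contain arbitrarily large simple algebras. This leads to the question whether
\begin{align*}
  \text{AP} + \text{RS} \implies \text{CEP} \tag{$\ast$}
\end{align*}
  holds for all varieties.

  The question was investigated by Bergman~\cite{bergman86}, following the survey~\cite{kmpt83} of these properties. Bergman and McKenzie~\cite{bergman+mckenzie88} proved $(\ast)$ for congruence distributive varieties and for congruence modular varieties whose free algebra on two generators is finite. Kearnes~\cite{kearnes89} then proved it for all congruence modular varieties. Nothing is gained by replacing modularity with another lattice identity, since a residually small variety which satisfies a non-trivial congruence identity is already congruence modular~\cite{kearnes+kiss13}. To the best of our knowledge, the general question has remained open.

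  In this paper we answer the question and determine exactly which idempotent Maltsev conditions guarantee $(\ast)$. The answer is negative. The variety of groupoids axiomatized by
\begin{align*}
  & (xy)z \equals xz, & & x(yz) \equals xy
\end{align*}
  has the strong AP and its subdirectly irreducible algebras have at most six elements, but it lacks the CEP (Theorem~\ref{thm: counterexample}). On the other hand, $(\ast)$ holds for every \emph{Taylor variety}, i.e.\ every variety which satisfies some non-trivial idempotent Maltsev condition (Theorem~\ref{thm: main concise}). No finiteness assumption is needed. Besides congruence modular varieties, this covers all congruence meet semidistributive varieties, in particular all varieties with a semilattice reduct, and all locally finite varieties which omit the unary type of tame congruence theory~\cite{hobby+mckenzie88}.

  Our approach has a parallel in the study of equational definitions of logical filters by Pra Baldi and P\v{r}enosil~\cite{prabaldi+prenosil24}, whose guiding idea is to translate a whole rule directly into equations. Filter generation is always described by a family of systems of equations with parameters. They show that the parameters can be removed if and only if filters extend from subalgebras, and that a single system suffices if and only if compact filters on products are determined by the factors. In the latter case the system can be read off from a \emph{test algebra}. In general these two conditions are independent. We show that, for congruences in a residually small class with the AP, a very weak form of the condition on products implies the condition on subalgebras.

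  To see what this weak form is, consider a congruence on a product $\alg{A} \times \alg{W}$ of semilattices. It need not be a product congruence, but taking meets with $(a, w)$ and $(b, w)$ shows that it obeys the rule
\begin{align*}
  (a, v) \equiv (b, v) \implies (a, v \wedge w) \equiv (b, v \wedge w).
\end{align*}
  Identifications made over different elements of $\alg{W}$ can thus be collected over a single element. We translate rules of this kind into a single system of equations with parameters, using a test algebra (Theorem~\ref{thm: equational}). Ol\v{s}\'{a}k's theorem~\cite{olsak17} supplies such a system in every Taylor variety. Because a single system can be solved coordinate by coordinate, it lets us collect unboundedly many identifications in a large direct power over one constant tuple. This is what is needed to set the AP against residual smallness. We claim no novelty for the general plan of setting these two properties against each other, which belongs to the earlier work cited above.

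  The argument works for relative congruences as well. It proves $(\ast)$ for relatively modular quasivarieties, and hence yields local deduction theorems for a class of algebraizable logics (Corollary~\ref{cor: logic}). For quasivarieties, however, a Taylor term is not enough (Example~\ref{example: quasivariety}).

  We fix our terminology in Section~\ref{sec: preliminaries}. In Section~\ref{sec: wfd} we introduce weakly factor determined congruences and describe them by equations, and in Section~\ref{sec: taylor} we verify this property for the classes mentioned above. Section~\ref{sec: ap and cep} proves the positive results and Section~\ref{sec: ap without cep} constructs the counterexamples.

\section{Preliminaries}
\label{sec: preliminaries}

  This section collects the definitions and the two standard facts which we shall need. For background on universal algebra, see~\cite{burris+sankappanavar81}.

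  Algebras are non-empty and their operations are finitary. The signature may have any cardinality. Throughout the paper, $\class{K}$ denotes a quasivariety. A \emph{$\class{K}$-congruence} on an algebra $\alg{A}$ is a congruence $\theta$ with $\alg{A} / \theta \in \class{K}$. If $\class{K}$ is a variety and $\alg{A} \in \class{K}$, these are just the congruences of~$\alg{A}$. The $\class{K}$-congruences form a lattice $\Con_{\class{K}} \alg{A}$, and $\Cg^{\alg{A}}_{\class{K}} X$ denotes the smallest one containing $X \subseteq \alg{A}^{2}$. Each pair in $\Cg^{\alg{A}}_{\class{K}} X$ lies in $\Cg^{\alg{A}}_{\class{K}} Y$ for some finite $Y \subseteq X$. Homomorphic preimages of $\class{K}$-congruences are $\class{K}$-congruences. In particular, so are kernels of homomorphisms into algebras of~$\class{K}$.

\begin{definition}
  A quasivariety $\class{K}$
\begin{enumerate}[(i)]
\item has the \emph{AP} if for all embeddings $f\colon \alg{A} \to \alg{B}$ and $g\colon \alg{A} \to \alg{C}$ in $\class{K}$ there are $\alg{D} \in \class{K}$ and embeddings $f'\colon \alg{B} \to \alg{D}$ and $g'\colon \alg{C} \to \alg{D}$ with $f' \circ f = g' \circ g$,
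\item has the \emph{CEP} if for all $\alg{A} \leq \alg{B} \in \class{K}$ each $\class{K}$-congruence on $\alg{A}$ is the restriction of a $\class{K}$-congruence on $\alg{B}$,
\item is \emph{residually small} if there is a cardinal $\lambda$ such that any two distinct elements of any algebra in $\class{K}$ are separated by a homomorphism into an algebra in $\class{K}$ of cardinality at most $\lambda$.
\end{enumerate}
\end{definition}

  The \emph{strong AP} requires in addition that the images of $f'$ and $g'$ meet only in the image of $\alg{A}$. For quasivarieties, (ii) is often called the relative CEP. By the subdirect representation theorem, (iii) says that the algebras which are subdirectly irreducible relative to $\class{K}$ have cardinality at most~$\lambda$.

\begin{fact} \label{fact: iterated ap}
  Suppose that $\class{K}$ has the AP. Let $\alg{C} \in \class{K}$, and for each $k$ below some ordinal $\kappa$ let $\alg{A}_{k} \leq \alg{B}_{k} \in \class{K}$ and let $\iota_{k}\colon \alg{A}_{k} \to \alg{C}$ be an embedding. Then there is an extension $\alg{D} \in \class{K}$ of $\alg{C}$ such that each $\iota_{k}$ extends to an embedding $\alg{B}_{k} \to \alg{D}$.
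\end{fact}

\begin{proof}
  Start with $\alg{D}_{0} \assign \alg{C}$, obtain $\alg{D}_{k+1} \geq \alg{D}_{k}$ by amalgamating $\alg{D}_{k}$ and $\alg{B}_{k}$ over $\alg{A}_{k}$, and take unions at limit ordinals. Quasivarieties are closed under unions of chains, so $\alg{D} \assign \alg{D}_{\kappa}$ lies in $\class{K}$.
\end{proof}

  A \emph{primitive positive formula} is a finite conjunction of equations in which some variables, the \emph{parameters}, are existentially quantified. Such formulas are preserved by homomorphisms. They hold of a tuple in a direct product if and only if they hold in each coordinate. A \emph{congruence formula} for $\class{K}$ is a primitive positive formula $\varphi(p, q, p', q')$ such that
\begin{align*}
  \class{K} \vDash \varphi(p, p, p', q') \implies p' \equals q'.
\end{align*}
  The next fact is a form of Maltsev's description of principal congruences. Its counterpart for logical filters is~\cite[Theorem~3.7]{prabaldi+prenosil24}.

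\begin{fact} \label{fact: congruence formulas}
  Let $a, b, c, d \in \alg{A} \in \class{K}$. Then $\pair{c}{d} \in \Cg^{\alg{A}}_{\class{K}} \{ \pair{a}{b} \}$ if and only if $\alg{A} \vDash \varphi(a, b, c, d)$ for some congruence formula $\varphi$ for $\class{K}$.
\end{fact}

\begin{proof}
  For the right-to-left direction, pass to the quotient by $\Cg^{\alg{A}}_{\class{K}} \{ \pair{a}{b} \}$. Conversely, take a variable $z_{u}$ for each $u \in \alg{A}$, and let $\Delta$ consist of the equations $f(z_{u_{1}}, \dots, z_{u_{n}}) \equals z_{f(u_{1}, \dots, u_{n})}$ for all basic operations $f$. A solution of $\Delta$ in $\alg{B} \in \class{K}$ is the same thing as a homomorphism $\alg{A} \to \alg{B}$. Hence $\Delta$ and $z_{a} \equals z_{b}$ entail $z_{c} \equals z_{d}$ in~$\class{K}$. By compactness, a finite part of $\Delta$ suffices. Add to it the equations $p \equals z_{a}$, $q \equals z_{b}$, $p' \equals z_{c}$, $q' \equals z_{d}$ and quantify over the variables $z_{u}$ which occur.
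\end{proof}

\section{Weakly factor determined congruences}
\label{sec: wfd}

  In this section we formulate the condition on direct products used in our main theorem, and we translate its principal clause into equations.

  Given a congruence $\gamma$ on $\alg{A} \times \alg{W}$ and $w \in \alg{W}$, we write
\begin{align*}
  \gamma[w] & \assign \set{\pair{a}{b} \in \alg{A}^{2}}{\pair{(a, w)}{(b, w)} \in \gamma}, & \gamma[\alg{W}] & \assign \bigcup_{w \in \alg{W}} \gamma[w].
\end{align*}
  Each $\gamma[w]$ is an equivalence relation on $\alg{A}$. If $\gamma$ is a product congruence, then $\gamma[w]$ is its first factor, whatever the choice of $w$. In general, $\gamma[w]$ varies with $w$ and need not be a congruence.

\begin{definition}
  Let $v, w \in \alg{W} \in \class{K}$. We say that $w$ \emph{dominates} $v$, in symbols $v \preceq w$, if $\gamma[v] \subseteq \gamma[w]$ for each $\alg{A} \in \class{K}$ and each $\class{K}$-congruence $\gamma$ on $\alg{A} \times \alg{W}$.
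\end{definition}

\begin{fact} \label{fact: domination}
  Domination is reflexive and transitive, and it is preserved by homomorphisms between algebras of $\class{K}$.
\end{fact}

\begin{proof}
  Only the last claim needs an argument. Consider a homomorphism $f\colon \alg{W} \to \alg{W}'$ and a $\class{K}$-congruence $\gamma$ on $\alg{A} \times \alg{W}'$. The preimage $\delta$ of $\gamma$ under $(a, w) \mapsto (a, f(w))$ is a $\class{K}$-congruence with $\delta[w] = \gamma[f(w)]$ for each $w \in \alg{W}$. Thus $v \preceq w$ implies $\gamma[f(v)] \subseteq \gamma[f(w)]$.
\end{proof}

\begin{definition}
  A quasivariety $\class{K}$ has \emph{weakly factor determined congruences} if it satisfies the following two conditions:
\begin{enumerate}
\item[(D)] For each $\alg{B} \in \class{K}$, each element of $\alg{B}^{2}$ is dominated by a diagonal element $(e, e)$ of $\alg{B}^{2}$.
\item[(U)] For all $\alg{A}, \alg{W} \in \class{K}$ and each $\class{K}$-congruence $\gamma$ on $\alg{A} \times \alg{W}$, the union $\gamma[\alg{W}]$ is a $\class{K}$-congruence on $\alg{A}$.
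\end{enumerate}
\end{definition}

  This weakens the property studied by Fraser and Horn~\cite{fraser+horn70}, which requires each congruence on a product of two algebras to be a product congruence.

\begin{lemma} \label{lemma: directed}
  Suppose that $\class{K}$ satisfies \textup{(D)}, and let $\alg{B} \in \class{K}$.
\begin{enumerate}[(i)]
\item Any two elements of $\alg{B}$ are dominated by a common element.
\item Each element of $\alg{B}^{3}$ is dominated by an element of the form $(e, e, e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
  We use Fact~\ref{fact: domination} throughout. If $(x, y) \preceq (e, e)$, then the two projections give $x \preceq e$ and $y \preceq e$, which proves (i). For (ii), consider $x, y, z \in \alg{B}$. Applying (D) to $\alg{B}^{2}$ and then to $\alg{B}$ yields $u \in \alg{B}^{2}$ and $e \in \alg{B}$ with $((x, y), (z, z)) \preceq (u, u)$ and $u \preceq (e, e)$. The diagonal embedding of $\alg{B}^{2}$ into $(\alg{B}^{2})^{2}$ turns the latter into $(u, u) \preceq ((e, e), (e, e))$. Now use transitivity and drop the last coordinate.
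\end{proof}

\begin{fact} \label{fact: varieties}
  A variety which satisfies \textup{(D)} also satisfies \textup{(U)}.
\end{fact}

\begin{proof}
  By Lemma~\ref{lemma: directed}(i), $\gamma[\alg{W}]$ is a directed union of equivalence relations, hence an equivalence relation. If $f$ is an $n$-ary operation and $\pair{a_{i}}{b_{i}} \in \gamma[w_{i}]$ for each $i$, then $\pair{f(a_{1}, \dots, a_{n})}{f(b_{1}, \dots, b_{n})} \in \gamma[f(w_{1}, \dots, w_{n})]$. Thus $\gamma[\alg{W}]$ is a congruence.
\end{proof}

  Condition (D) asserts that a certain rule holds for all congruences on all products of a certain shape. We now show that it can be checked on one test algebra and witnessed by one system of equations. The statement and the proof follow the pattern of~\cite[Theorem~3.13]{prabaldi+prenosil24}.

\begin{theorem} \label{thm: equational}
  Let $\alg{F}$ be the free algebra of a quasivariety $\class{K}$ over the generators $x$ and $y$. Then the following are equivalent:
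\begin{enumerate}[(i)]
\item $\class{K}$ satisfies \textup{(D)}.
\item There is some $s \in \alg{F}$ such that
\begin{align*}
  \pair{(x, s, s)}{(y, s, s)} \in \Cg^{\alg{F}^{3}}_{\class{K}} \{ \pair{(x, x, y)}{(y, x, y)} \}.
\end{align*}
\item There are a term $s = s(x, y)$ and a congruence formula $\varphi$ for $\class{K}$ such that
\begin{align*}
  & \class{K} \vDash \varphi(x, y, x, y), & & \class{K} \vDash \varphi(x, x, s, s), & & \class{K} \vDash \varphi(y, y, s, s).
\end{align*}
\end{enumerate}
  If $\class{K}$ is a variety, these conditions hold if and only if $\class{K}$ has weakly factor determined congruences.
\end{theorem}

\begin{proof}
  (i) $\Rightarrow$ (ii): choose $s$ with $(x, y) \preceq (s, s)$ in $\alg{F}^{2}$. Let $\gamma$ be the congruence displayed in (ii), viewed as a congruence on $\alg{F} \times \alg{F}^{2}$. Then $\pair{x}{y} \in \gamma[(x, y)] \subseteq \gamma[(s, s)]$.

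  (ii) $\Rightarrow$ (iii): Fact~\ref{fact: congruence formulas} provides a congruence formula $\varphi$ with
\begin{align*}
  \alg{F}^{3} \vDash \varphi((x, x, y), (y, x, y), (x, s, s), (y, s, s)).
\end{align*}
  The three projections show that the three formulas in (iii) hold of the free generators of $\alg{F}$. They are preserved by homomorphisms, so they hold throughout $\class{K}$.

  (iii) $\Rightarrow$ (i): given $u, v \in \alg{B} \in \class{K}$, take $e \assign s(u, v)$. For all $a, b \in \alg{A} \in \class{K}$ we have
\begin{align*}
  \alg{A} \times \alg{B}^{2} \vDash \varphi((a, u, v), (b, u, v), (a, e, e), (b, e, e)),
\end{align*}
  because this formula holds in each of the three coordinates. By Fact~\ref{fact: congruence formulas}, each $\class{K}$-congruence which identifies $(a, u, v)$ with $(b, u, v)$ also identifies $(a, e, e)$ with $(b, e, e)$. That is, $(u, v) \preceq (e, e)$.

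  The final claim is Fact~\ref{fact: varieties}.
\end{proof}

\section{Taylor terms and modularity}
\label{sec: taylor}

  We now exhibit three families of classes with weakly factor determined congruences. The first is the one which matters most for our purposes.

  A term $t$ is \emph{idempotent} in a variety if the variety satisfies $t(x, \dots, x) \equals x$. A set of equations is \emph{non-trivial} if it cannot be satisfied on a two-element set by interpreting its function symbols as projections. A \emph{Taylor variety}~\cite{taylor77} is a variety in which some non-trivial set of equations is satisfied by idempotent terms. The variety itself need not be idempotent. The following theorem is the only deep result on which our main theorems rely.

\begin{theorem}[Ol\v{s}\'{a}k~\cite{olsak17}] \label{thm: olsak}
  Each Taylor variety has an idempotent $6$-ary term $t$ which satisfies the equations
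\begin{align*}
  t(x, y, y, y, x, x) \equals t(y, x, y, x, y, x) \equals t(y, y, x, x, x, y).
\end{align*}
\end{theorem}

  The feature of these equations which we need is that they present a single binary term in several ways, so that each argument of $t$ is occupied by $x$ in one presentation and by $y$ in another.

\begin{theorem} \label{thm: taylor}
  Each Taylor variety has weakly factor determined congruences.
\end{theorem}

\begin{proof}
  We verify condition (iii) of Theorem~\ref{thm: equational}. Let $t$ be as in Theorem~\ref{thm: olsak} and let $s(x, y) \assign t(x, y, y, y, x, x)$. Take a parameter $z_{ij}$ for all distinct $i, j \in \{ 1, \dots, 6 \}$, and put
\begin{align*}
  t_{i}(p) \assign t(z_{i1}, \dots, z_{i,i-1}, p, z_{i,i+1}, \dots, z_{i6}).
\end{align*}
  Let $\varphi(p, q, p', q')$ state that for some values of the parameters
\begin{align*}
  & p' \equals t_{1}(p), & & t_{i}(q) \equals t_{i+1}(p) \text{ for } 1 \leq i \leq 5, & & t_{6}(q) \equals q'.
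\end{align*}
  If $p = q$, these equations give $p' = q'$, so $\varphi$ is a congruence formula.

  To satisfy $\varphi(x, y, x, y)$, take $z_{ij} \assign y$ for $j < i$ and $z_{ij} \assign x$ for $j > i$. Then $t_{i}(y)$ and $t_{i+1}(x)$ are the same term, while $t_{1}(x) \equals x$ and $t_{6}(y) \equals y$ by idempotence.

  To satisfy $\varphi(x, x, s, s)$, choose for each $i$ one of the three terms in Theorem~\ref{thm: olsak} whose $i$-th argument is $x$, and let $z_{ij}$ be its $j$-th argument. Then $t_{i}(x) \equals s$ for each~$i$. The formula $\varphi(y, y, s, s)$ is satisfied in the same way, choosing a term whose $i$-th argument is $y$.
\end{proof}

  Theorem~\ref{thm: equational} can also be applied without any idempotent terms.

\begin{example} \label{example: zero and one}
  Each variety with constants $0$ and $1$ and a binary term which satisfies $x \cdot 1 \equals x$ and $x \cdot 0 \equals 0$ has weakly factor determined congruences.
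\end{example}

\begin{proof}
  In Theorem~\ref{thm: equational}(iii), take $s \assign 0$ and $\varphi \assign \exists z \, (p' \equals p \cdot z ~ \& ~ q' \equals q \cdot z)$.
\end{proof}

  A quasivariety $\class{K}$ is \emph{relatively modular} if $\Con_{\class{K}} \alg{A}$ is a modular lattice for each $\alg{A} \in \class{K}$. This case is handled by a familiar calculation with projection kernels.

\begin{example} \label{example: modular}
  Each relatively modular quasivariety has weakly factor determined congruences.
\end{example}

\begin{proof}
  Let $\gamma$ be a $\class{K}$-congruence on $\alg{A} \times \alg{W}$, where $\alg{A}, \alg{W} \in \class{K}$. Let $\eta_{1}$ and $\eta_{2}$ be the kernels of the two projections, and put $\delta \assign \gamma \cap \eta_{2}$. In $\Con_{\class{K}} (\alg{A} \times \alg{W})$, the join $\delta \vee \eta_{1}$ is the preimage of some $\class{K}$-congruence $\beta$ on $\alg{A}$. By modularity,
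\begin{align*}
  (\delta \vee \eta_{1}) \cap \eta_{2} = \delta \vee (\eta_{1} \cap \eta_{2}) = \delta.
\end{align*}
  Thus $\gamma[w] = \delta[w] = \beta$ for each $w \in \alg{W}$. This proves (U). It also shows that any two elements of an algebra in $\class{K}$ dominate each other, which proves (D).
\end{proof}

\section{The AP and the CEP}
\label{sec: ap and cep}

  This section proves the implication $(\ast)$ for quasivarieties with weakly factor determined congruences. The AP only speaks about embeddings, whereas the CEP is a statement about a quotient map $\alg{A} \to \alg{A} / \theta$. We bridge this gap by replacing the quotient map with its graph, once for each coordinate of a large direct power. Residual smallness forces a collapse at one of these coordinates, although we have no control over which one. Domination then moves the collapse to a pair of elements fixed in advance.

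\begin{theorem} \label{thm: main}
  Let $\class{K}$ be a quasivariety with weakly factor determined congruences. If $\class{K}$ is residually small and has the AP, then it has the CEP.
\end{theorem}

\begin{proof}
  Consider $\alg{A} \leq \alg{B} \in \class{K}$ and a $\class{K}$-congruence $\theta$ on $\alg{A}$. Put $\alg{M} \assign \alg{A} / \theta$ and write $\overline{a}$ for $a / \theta$. Let $c, d \in \alg{A}$ with $\pair{c}{d} \in \Cg^{\alg{B}}_{\class{K}} \theta$. It suffices to prove that $\overline{c} = \overline{d}$, since then $\theta$ is the restriction of $\Cg^{\alg{B}}_{\class{K}} \theta$ to $\alg{A}$.

  We first make some choices inside $\alg{B}^{3}$, which we identify with $\alg{B} \times \alg{B}^{2}$. There are pairs $\pair{a_{1}}{b_{1}}, \dots, \pair{a_{n}}{b_{n}} \in \theta$ such that the $\class{K}$-congruence which they generate on $\alg{B}$ contains $\pair{c}{d}$. Take
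\begin{align*}
  \gamma \assign \Cg^{\alg{B}^{3}}_{\class{K}} \set{\pair{(a_{r}, b_{r}, a_{r})}{(b_{r}, b_{r}, a_{r})}}{1 \leq r \leq n}.
\end{align*}
  By (U), the relation $\gamma[\alg{B}^{2}]$ is a $\class{K}$-congruence on $\alg{B}$. It contains each $\pair{a_{r}}{b_{r}}$, so $\pair{c}{d} \in \gamma[v]$ for some $v \in \alg{B}^{2}$. By Lemma~\ref{lemma: directed}(i), some $w \in \alg{B}^{2}$ dominates both $v$ and $(d, c)$. Applying Lemma~\ref{lemma: directed}(ii) to $(c, w) \in \alg{B}^{3}$, we obtain $e \in \alg{B}$ such that
\begin{align}
  & \pair{(c, w)}{(d, w)} \in \gamma, & & (d, c) \preceq w \text{ in } \alg{B}^{2}, & & (c, w) \preceq (e, e, e) \text{ in } \alg{B}^{3}. \label{eq: choices}
\end{align}

  Next we use the AP. Let $\lambda$ be an infinite cardinal which witnesses the residual smallness of $\class{K}$, and let $\kappa \assign \lambda^{+}$. For each $k < \kappa$ consider the subalgebra $\alg{A}_{k} \assign \set{u \in \alg{B}^{\kappa}}{u(k) \in \alg{A}}$ of $\alg{B}^{\kappa}$. The map $u \mapsto (\overline{u(k)}, u)$ is an embedding of $\alg{A}_{k}$ into $\alg{M} \times \alg{B}^{\kappa} \in \class{K}$. Fact~\ref{fact: iterated ap} yields an extension $\alg{D} \in \class{K}$ of $\alg{M} \times \alg{B}^{\kappa}$ and homomorphisms $g_{k}\colon \alg{B}^{\kappa} \to \alg{D}$ such that
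\begin{align}
  g_{k}(u) = (\overline{u(k)}, u) \quad \text{whenever } u(k) \in \alg{A}. \label{eq: graphs}
\end{align}

  Let $\hat{e} \in \alg{B}^{\kappa}$ be the constant tuple with value $e$. We claim that each homomorphism $h\colon \alg{D} \to \alg{S}$ with $\alg{S} \in \class{K}$ of cardinality at most $\lambda$ satisfies
\begin{align}
  h(\overline{c}, \hat{e}) = h(\overline{d}, \hat{e}). \label{eq: goal}
\end{align}
  Such homomorphisms separate the elements of $\alg{D}$, so this will prove that $\overline{c} = \overline{d}$.

  Fix such a homomorphism $h$. Given $i < \kappa$ and $y, z \in \alg{B}$, let $\step_{i}(y, z) \in \alg{B}^{\kappa}$ be the tuple with value $y$ at the coordinates $k < i$ and value $z$ at the coordinates $k \geq i$. To each $i < \kappa$ assign the following $n+1$ elements of $\alg{S}$:
\begin{align*}
  & h(\overline{a_{r}}, \step_{i}(b_{r}, a_{r})) \text{ for } 1 \leq r \leq n, & & h(\overline{d}, \step_{i}(d, c)).
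\end{align*}
  Since $\alg{S}^{n+1}$ has fewer than $\kappa$ elements, there are $i < j < \kappa$ which are assigned the same tuple. Define a homomorphism $\sigma\colon \alg{B}^{3} \to \alg{B}^{\kappa}$ by
\begin{align*}
  \sigma(x, y, z)(k) \assign
  \begin{cases}
    y & \text{if } k < i, \\
    x & \text{if } i \leq k < j, \\
    z & \text{if } j \leq k.
  \end{cases}
\end{align*}
  Then $\sigma(z, y, z) = \step_{i}(y, z)$ and $\sigma(y, y, z) = \step_{j}(y, z)$. Consider the homomorphisms
\begin{align*}
  & H\colon \alg{M} \times \alg{B}^{3} \to \alg{S}, & H(m, x, y, z) & \assign h(m, \sigma(x, y, z)), \\
  & G\colon \alg{B}^{3} \to \alg{S}, & G(x, y, z) & \assign h(g_{i}(\sigma(x, y, z))).
\end{align*}
  The choice of $i$ and $j$ says that
\begin{align}
  H(\overline{a_{r}}, a_{r}, b_{r}, a_{r}) & = H(\overline{a_{r}}, b_{r}, b_{r}, a_{r}) \quad \text{for } 1 \leq r \leq n, \label{eq: first} \\
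  H(\overline{d}, c, d, c) & = H(\overline{d}, d, d, c). \label{eq: second}
\end{align}
  Moreover, $\sigma(x, y, z)(i) = x$, so \eqref{eq: graphs} gives
\begin{align}
  G(x, y, z) = H(\overline{x}, x, y, z) \quad \text{for } x \in \alg{A} \text{ and } y, z \in \alg{B}. \label{eq: link}
\end{align}

  We now use the three parts of \eqref{eq: choices} in turn. Because $\overline{a_{r}} = \overline{b_{r}}$, the equalities \eqref{eq: first} and \eqref{eq: link} show that the $\class{K}$-congruence $\Ker G$ contains the generators of $\gamma$. Hence $G(c, w) = G(d, w)$. Since $c, d \in \alg{A}$, by \eqref{eq: link} this means that
\begin{align*}
  H(\overline{c}, c, w) = H(\overline{d}, d, w).
\end{align*}
  Now view $\Ker H$ as a $\class{K}$-congruence on $(\alg{M} \times \alg{B}) \times \alg{B}^{2}$. From \eqref{eq: second} and $(d, c) \preceq w$ we infer that
\begin{align*}
  H(\overline{d}, c, w) = H(\overline{d}, d, w).
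\end{align*}
  Consequently, $H(\overline{c}, c, w) = H(\overline{d}, c, w)$. Finally, view $\Ker H$ as a $\class{K}$-congruence on $\alg{M} \times \alg{B}^{3}$. From $(c, w) \preceq (e, e, e)$ we infer that $H(\overline{c}, e, e, e) = H(\overline{d}, e, e, e)$. This is \eqref{eq: goal}, because $\sigma(e, e, e) = \hat{e}$.
\end{proof}

  Combining this with Theorem~\ref{thm: taylor} and Examples~\ref{example: zero and one} and~\ref{example: modular}, we obtain a statement which involves only standard notions.

\begin{theorem} \label{thm: main concise}
  The AP and residual smallness together imply the CEP in
\begin{enumerate}[(i)]
\item each Taylor variety,
\item each variety with constants $0$ and $1$ and a binary term satisfying $x \cdot 1 \equals x$ and $x \cdot 0 \equals 0$,
\item each relatively modular quasivariety.
\end{enumerate}
\end{theorem}

  Both (i) and (iii) contain the theorem of Kearnes~\cite{kearnes89} on congruence modular varieties, which was not used in the proof. We record three consequences.

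\begin{corollary}
  A Taylor variety has enough injectives if and only if it is residually small and has the AP.
\end{corollary}

\begin{proof}
  A variety has enough injectives if and only if it is residually small and has both the AP and the CEP~\cite{banaschewski70,taylor72}. Now apply Theorem~\ref{thm: main concise}(i).
\end{proof}

\begin{corollary}
  Let $\class{K}$ be a locally finite Taylor variety in a finite signature which has the AP. If $\class{K}$ is residually small, then there is a finite bound on the size of its subdirectly irreducible algebras.
\end{corollary}

\begin{proof}
  The variety has the CEP by Theorem~\ref{thm: main concise}(i). Baldwin and Berman~\cite{baldwin+berman75} proved that a locally finite variety with the CEP has first-order definable principal congruences, and that a residually small variety with definable principal congruences has such a finite bound.
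\end{proof}

  The last consequence takes us back to logical filters. We use the terminology of~\cite{prabaldi+prenosil24}, where logics are finitary.

\begin{corollary} \label{cor: logic}
  Let $\logic{L}$ be an algebraizable logic whose lattices of filters are modular. If $\Alg \logic{L}$ is a residually small quasivariety with the AP, then $\logic{L}$ has a local equational definition of compact filters on $\Alg \logic{L}$ and a local deduction--detachment theorem.
\end{corollary}

\begin{proof}
  For an algebraizable logic, the Leibniz operator is an isomorphism between the lattices of $\logic{L}$-filters and of $(\Alg \logic{L})$-congruences on each algebra, and it commutes with homomorphic preimages, in particular with restrictions to subalgebras~\cite{font16}. Thus $\Alg \logic{L}$ is relatively modular, and it has the CEP by Theorem~\ref{thm: main concise}(iii). Transferring the CEP along the Leibniz operator, we see that for $\alg{A} \leq \alg{B} \in \Alg \logic{L}$ each $\logic{L}$-filter on $\alg{A}$ is the restriction of an $\logic{L}$-filter on $\alg{B}$. This is the absolute filter extension property, which for algebraizable logics is equivalent to each of the two conclusions~\cite[Theorems~4.3 and~7.8]{prabaldi+prenosil24}.
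\end{proof}

\section{The AP without the CEP}
\label{sec: ap without cep}

  It remains to show that $(\ast)$ fails in general. We first give a variety where it fails, and then a quasivariety where it fails despite the presence of a semilattice operation. In both constructions, $[P] \in \{ 0, 1 \}$ denotes the truth value of a statement~$P$.

  Let $\class{G}$ be the variety of groupoids axiomatized by $(xy)z \equals xz$ and $x(yz) \equals xy$. Writing $x' \assign xx$, we see that $\class{G}$ satisfies
\begin{align}
  & x' y \equals xy \equals x y', & & (xy)' \equals x', & & x'' \equals x'. \label{eq: squares}
\end{align}
  Algebras in $\class{G}$ can be built as follows.

\begin{fact} \label{fact: construction}
  Let $x \mapsto x'$ be a retraction of a non-empty set $A$ onto a subset $E$, and let $m\colon E \times E \to A$ be a map such that $m(e, f)' = e$ and $m(e, e) = e$ for all $e, f \in E$. Then $xy \assign m(x', y')$ defines an algebra in $\class{G}$ in which $xx = x'$.
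\end{fact}

\begin{proof}
  We have $(xy)' = x'$ for all $x$ and $y$. Therefore $(xy)z = m(x', z') = xz$ and $x(yz) = m(x', y') = xy$. Also, $xx = m(x', x') = x'$.
\end{proof}

  Let $\alg{T}$ be the groupoid over the six triples $(p_{1}, p_{2}, p_{3}) \in \{ 0, 1 \}^{3}$ with $p_{1} \leq p_{2}$, where
\begin{align*}
  (p_{1}, p_{2}, p_{3}) (q_{1}, q_{2}, q_{3}) \assign (p_{2} \wedge q_{3}, p_{2}, p_{3}).
\end{align*}
  A product depends only on the last two entries of its factors, and it inherits these entries from the left factor. It follows that $\alg{T} \in \class{G}$.

\begin{theorem} \label{thm: counterexample}
  Each algebra in the variety $\class{G}$ embeds into a direct power of $\alg{T}$, so $\class{G}$ is residually small. The variety $\class{G}$ has the strong AP but not the CEP.
\end{theorem}

\begin{proof}
  Given $u \in \alg{A} \in \class{G}$, define a map $\rho_{u}\colon \alg{A} \to \alg{T}$ by
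\begin{align*}
  \rho_{u}(x) \assign ([x = u], [x' = u'], [ux = u]).
\end{align*}
  This map is a homomorphism provided that for all $x, y \in \alg{A}$
\begin{align*}
  xy = u & \iff x' = u' \text{ and } uy = u, \\
  (xy)' = u' & \iff x' = u', \\
  u(xy) = u & \iff ux = u.
\end{align*}
  The second and third equivalences follow from \eqref{eq: squares} and the axioms. For the first, observe that $xy = u$ implies $x' = (xy)' = u'$, and that $x' = u'$ implies $xy = x'y = u'y = uy$. The homomorphism $\rho_{u}$ separates $u$ from every other element of $\alg{A}$, so these homomorphisms together embed $\alg{A}$ into a power of $\alg{T}$.

  To prove the strong AP, consider $\alg{B}, \alg{C} \in \class{G}$ whose intersection is a common subalgebra $\alg{A}$. Let $D$ be the union of their universes. The maps $x \mapsto x'$ of $\alg{B}$ and $\alg{C}$ agree on $\alg{A}$, so they combine into a retraction of $D$ onto a subset $E$. For $e, f \in E$ let $m(e, f)$ be the product $ef$ computed in $\alg{B}$ if $e, f \in \alg{B}$, the product computed in $\alg{C}$ if $e, f \in \alg{C}$, and $e$ otherwise. The first two clauses agree when both apply. The hypotheses of Fact~\ref{fact: construction} hold by \eqref{eq: squares}, so we obtain an algebra $\alg{D} \in \class{G}$ over $D$. For $x, y \in \alg{B}$, their product in $\alg{D}$ is the element $x' y' = xy$ of $\alg{B}$. Thus $\alg{B} \leq \alg{D}$, and likewise $\alg{C} \leq \alg{D}$.

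  To refute the CEP, apply Fact~\ref{fact: construction} to the set $\{ a, b, c, p \}$ with $E \assign \{ a, b, p \}$ and $c' \assign a$, taking $m(a, p) \assign c$ and $m(e, f) \assign e$ in all other cases. Call the resulting algebra $\alg{B}$. All products of elements of $\{ a, b, c \}$ lie in $\{ a, b \}$. Hence $\{ a, b, c \}$ is a subalgebra, and the partition into $\{ a, b \}$ and $\{ c \}$ is a congruence on it. But each congruence on $\alg{B}$ which identifies $a$ with $b$ also identifies $ap = c$ with $bp = b$.
\end{proof}

  This counterexample shows that Theorem~\ref{thm: main concise}(i) is the strongest possible result in terms of idempotent Maltsev conditions.

\begin{corollary}
  The following are equivalent for each set of equations $\Sigma$ in function symbols of positive arity:
\begin{enumerate}[(i)]
\item The implication $(\ast)$ holds for each variety in which $\Sigma$ is satisfied by idempotent terms.
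\item $\Sigma$ is non-trivial.
\end{enumerate}
\end{corollary}

\begin{proof}
  (ii) $\Rightarrow$ (i): this is Theorem~\ref{thm: main concise}(i). (i) $\Rightarrow$ (ii): if $\Sigma$ is satisfied by projections on a two-element set, then the same projections satisfy it in every variety, including~$\class{G}$.
\end{proof}

  Finally, one might hope to extend Theorem~\ref{thm: main concise}(i) to all quasivarieties which generate a Taylor variety. These satisfy (D) by the proof of Theorem~\ref{thm: taylor}. Our last example shows that this extension fails, and hence that (U) cannot be omitted from Theorem~\ref{thm: main}. Let $\class{Q}$ be the class of meet semilattices with an endomorphism $f$ such that $f \circ f = f$ and two constants $a$ and $b$ which satisfy the quasi-equation
\begin{align}
  a \leq b ~ \& ~ a \leq f(x) \implies b \leq a. \label{eq: quasi}
\end{align}

\begin{example} \label{example: quasivariety}
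  The quasivariety $\class{Q}$ is residually small and has the AP, but it does not have the CEP.
\end{example}

\begin{proof}
  Let $\alg{J}$ be the semilattice $\{ 0, 1 \}^{2}$ with $f(p, q) \assign (q, q)$. By a filter of a semilattice we mean a possibly empty upset closed under binary meets. Each filter $F$ of $\alg{C} \in \class{Q}$ determines a map
\begin{align*}
  & \chi_{F}\colon \alg{C} \to \alg{J}, & & \chi_{F}(x) \assign ([x \in F], [f(x) \in F]),
\end{align*}
  which preserves $\wedge$ and $f$.

  Given distinct $u, v \in \alg{C}$, let $h\colon \alg{C} \to \alg{J}^{3}$ be the map determined by the principal filters of $u$, $v$, and $a$. Interpret the constants in its image as $h(a)$ and $h(b)$. Then $h(u) \neq h(v)$, and $h(a) \leq h(y)$ implies $a \leq y$ for each $y \in \alg{C}$. If the premises of \eqref{eq: quasi} hold of $h(x)$, they therefore hold of $x$, so $b \leq a$ and $h(b) \leq h(a)$. The image of $h$ is thus an algebra in $\class{Q}$ with at most $64$ elements, and $\class{Q}$ is residually small.

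  Now let $\alg{A}$ be a common subalgebra of $\alg{B}, \alg{C} \in \class{Q}$. Let $I$ be the set of pairs $(F, G)$ of filters of $\alg{B}$ and $\alg{C}$ with $F \cap \alg{A} = G \cap \alg{A}$. Each filter $F$ of $\alg{B}$ occurs in such a pair, since we can take $G$ to be the upset of $\alg{C}$ generated by $F \cap \alg{A}$. The same holds for filters of $\alg{C}$. The maps $\chi_{F}$ and $\chi_{G}$ therefore combine into injective maps $\alg{B} \to \alg{J}^{I}$ and $\alg{C} \to \alg{J}^{I}$ which agree on $\alg{A}$. Interpreting the constants in $\alg{J}^{I}$ by their common images, we may regard $\alg{B}$ and $\alg{C}$ as subalgebras of $\alg{J}^{I}$. Let $\alg{D}$ be the subalgebra which they generate. Since $f$ preserves meets, each $x \in \alg{D}$ is a meet of one or two elements of $\alg{B} \cup \alg{C}$, so $x \leq y$ for some $y \in \alg{B} \cup \alg{C}$. If the premises of \eqref{eq: quasi} hold of $x$, then they hold of $y$, and so $b \leq a$. Thus $\alg{D} \in \class{Q}$, which proves the AP.

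  To refute the CEP, let $\alg{B}$ be the five-element semilattice with $0 < a \wedge b < a, b < 1$, where $a$ and $b$ are incomparable. Put $f(1) \assign 1$ and $f(x) \assign 0$ for $x \neq 1$. Then $\alg{B} \in \class{Q}$ because $a \nleq b$. Let $\alg{A}$ be the subalgebra obtained by removing $1$, and let $\theta$ be the congruence on $\alg{A}$ whose only non-singleton class is $\{ a \wedge b, a \}$. The second premise of \eqref{eq: quasi} never holds in $\alg{A} / \theta$, so $\theta$ is a $\class{Q}$-congruence. But modulo any $\class{Q}$-congruence on $\alg{B}$ which contains $\theta$, both premises hold for $x \assign 1$. Such a congruence therefore identifies $a$ with $b$, while $\theta$ does not.
\end{proof}

\end{document}
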